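\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\bT}{\mathbf T}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\corank}{corank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Mazur's growth number conjecture at $p=2$]{Mazur's growth number conjecture at $p=2$ for almost all imaginary quadratic fields}
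\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $2$ whose $2$-division field has Galois group $S_3$. We prove that Mazur's growth number conjecture holds for $E$, the prime $2$, and a set of imaginary quadratic fields $K$ of density one. For these $K$ we thus obtain the exact corank, over the Iwasawa algebra, of the Selmer group of $E$ over every $\Z_2$-extension of $K$. In particular, the Mordell--Weil group of $E$ is finitely generated over every $\Z_2$-extension of $K$ other than the anticyclotomic one. Nothing is assumed about the rank of $E$, its $2$-adic heights, or the decomposition of $2$ and of the bad primes in $K$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the growth of the Selmer group of a fixed elliptic curve in all the $\Z_2$-extensions of a typical imaginary quadratic field. At the prime $2$, exact results in Iwasawa theory can sometimes be extracted from the ramification in a quadratic extension. Kida \cite{Ki} and Ferrero \cite{Fe} did this for the cyclotomic $\Z_2$-extension. Li \cite{Li} did it for the $\Z_2$-extension of $\Q(\sqrt{-q})$ unramified outside one prime, and so found the Selmer coranks of a family of twists of Gross curves. Each of these results concerns one distinguished tower. An imaginary quadratic field has uncountably many, and what should happen in the others is the subject of a conjecture of Mazur.

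\medskip

We first recall the conjecture. Let $E/\Q$ be an elliptic curve without complex multiplication, with good ordinary reduction at $p$. Let $K$ be an imaginary quadratic field, and let $K_\infty/K$ be a $\Z_p$-extension with layers $K_n$. By the control theorem \cite{Ma1}, there is an integer $g(K_\infty)\geq 0$, the \emph{growth number}, such that
\[
\corank_{\Z_p}\Sel_{p^\infty}(E/K_n)=g(K_\infty)\,p^n+O(1).
\]
It is the corank of $\Sel_{p^\infty}(E/K_\infty)$ over the Iwasawa algebra. Write $w(E/K)$ for the root number. The growth number conjecture \cite[\S18]{Ma2} asserts that
\begin{equation}\label{conj}
g(K_\infty)=\begin{cases}1&\text{if $K_\infty/K$ is anticyclotomic and $w(E/K)=-1$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

From now on $p=2$, and $E$ is a fixed curve satisfying the following condition.

\medskip
\noindent\emph{Standing Hypothesis.} The curve $E/\Q$ has good ordinary reduction at $2$, and $\Gal(\Q(E[2])/\Q)\cong S_3$.
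\medskip

\noindent Such a curve has no complex multiplication. Almost every curve which is ordinary at $2$ satisfies the second condition. Our main result is the following.

\begin{thm}\label{main}
Let $E$ satisfy the Standing Hypothesis. Among the imaginary quadratic fields $K$ with discriminant of absolute value at most $Z$, all but
\[
O_E\bigl(Z\exp(-(\log\log Z)^{1/4})\bigr)
\]
have the property that \eqref{conj} holds for every $\Z_2$-extension $K_\infty/K$.
\end{thm}

\noindent For the cyclotomic extension, \eqref{conj} is a theorem of Kato \cite{Ka} and Rohrlich \cite{Ro}. It follows that, for a given $K$, only finitely many $\Z_p$-extensions have positive growth number. The anticyclotomic case is known in wide generality, through the work of Bertolini, Darmon, Cornut, Vatsal and others \cite{Be,BD,Co,Va}. The difficulty is to show that no further exceptional tower exists. The control theorem does this when $\Sel_{p^\infty}(E/K)$ is finite. By the work of Smith \cite{Sm}, this covers half of all $K$ when $p=2$ and $\Sel_{2^\infty}(E/\Q)$ is finite, but it never applies if $E(\Q)$ is infinite or $w(E/K)=-1$. Other cases, and bounds for the number of exceptional towers, are obtained in \cite{GHKL,KL,KMS,Lim}. These results depend on information about Iwasawa invariants or $p$-adic heights of the individual pair $(E,K)$. As far as we know, there was no curve and no prime for which the conjecture had been proved for almost all $K$. Our method says nothing about odd $p$, or about the fields in the exceptional set.

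\medskip

The proof is a $2$-descent at the generic point of $K_\infty/K$. We choose a character of $\Gal(K_\infty/K)$ with values in a discrete valuation ring whose residue field is $\F_2(\alpha)$, with $\alpha$ transcendental. Its induction to $\Q$ contains a lattice with trivial reduction. A Selmer class then gives a solution of a square linear system of R\'edei type over $\F_2(\alpha)$, indexed by the primes ramified in $K$. By compactness, the uncountably many towers give rise to a short list of systems. When $w(E/K)=-1$, such a system may be singular for reasons of parity. The main point, Proposition \ref{quad}, is that a class coming from a non-anticyclotomic tower satisfies one more equation, which is quadratic. All this is done in \S3. In \S4 we show that a random system of this kind rarely has a non-zero solution, and in \S5 that the arithmetic systems are distributed like random ones. The theorem is proved in \S6, and \S7 gives an application.

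Congruences between dihedral twists were used in a related way by Mazur and Rubin \cite{MR}. The averaging over residue symbols follows the pattern of Heath-Brown \cite{HB} and Smith \cite{Sm}.

\section{Preliminaries}

Put $T=T_2E$, $V=T\otimes\Q_2$ and $A=E[2]$, and write $\langle\,,\rangle$ for the Weil pairing. Let $G_v$ be a decomposition group at a place $v$ of $\Q$. For a set $S$ of places, $G_{F,S}$ is the Galois group of the maximal extension of $F$ unramified outside $S$, and $G_S=G_{\Q,S}$. When working at $2$, we write $T^+\subset T$ for the $G_2$-stable line whose quotient $T^-$ is unramified. Frobenius has infinite order on $T^-$. At any other place we put $T^+=0$ and $T^-=T$. Quadratic characters are written additively, with values in $\F_2$.

Let $F$ be $\Q$ or $K$, and let $F_\infty/F$ be a $\Z_2$-extension. Let $\Lambda=\Z_2[[X]]$ be its Iwasawa algebra, on which $G_F$ acts by the tautological character. Fix a finite set $S$ containing $\infty$, $2$ and the bad primes. For a finitely generated or discrete $\Lambda$-module $B$, put
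\[
\fS(B)=\Ker\Bigl(H^1(G_{F,S},T\otimes B)\to\bigoplus_{w\mid2}H^1(F_w,T^-\otimes B)\Bigr).
\]

\begin{lem}\label{control}
(i) The $\Lambda$-rank of $\fS(\Lambda)$ is the growth number of $F_\infty/F$. It equals the $\Lambda/P$-rank of $\fS(\Lambda/P)$ for all but finitely many primes $P$ of height one. (ii) If $F=\Q$, there is a non-zero element of $\Lambda$ which kills $\fS(B)$ for every discrete $B$.
\end{lem}

\begin{proof}
Let $C(B)$ be the mapping fibre of the map of cochain complexes which defines $\fS(B)$. The cohomology of $C(\Lambda)$ is finitely generated, and $C(B)\simeq C(\Lambda)\otimes^{\mathbf L}B$ (see \cite[Chapters 3 and 4]{Ne}). The group $\fS(B)$ is the quotient of $H^1(C(B))$ by the image of $\bigoplus_w H^0(F_w,T^-\otimes B)$. This image vanishes for $B=\Lambda$ and for almost all $B=\Lambda/P$. Hence the two ranks in (i) agree for almost all $P$. By Shapiro's lemma and the description of the local Kummer images in \cite[\S2]{Gr}, the Selmer corank at the $n$-th layer is the sum of the $\Z_2$-ranks of the $\fS(\Lambda/P)$ with $P\mid(1+X)^{2^n}-1$. This proves (i).

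If $F=\Q$, the growth number is $0$ by \cite[Theorem 14.2]{Ka} and \cite{Ro}, so $H^1(C(\Lambda))$ is torsion. The cohomology in degrees other than $1,2$ is torsion, and the global and local Euler characteristics are both $-1$. Thus $H^2(C(\Lambda))$ is torsion too. Now $H^1(C(B))$ is filtered by subquotients of $\mathrm{Tor}_i^\Lambda(H^{1+i}(C(\Lambda)),B)$ for $i=0,1,2$, and (ii) follows.
\end{proof}

Let $\omega:G_\Q\to\Z_2$ be a surjection cutting out the cyclotomic $\Z_2$-extension. Let $\chi$ be the quadratic character of $K$. The anticyclotomic $\Z_2$-extension of $K$ is cut out by a surjection
\[
(\eta,(-1)^\chi):G_\Q\to\Z_2\rtimes\{\pm1\},
\]
where we arrange that $\eta$ vanishes on the chosen complex conjugation.

Let $\CO\supset\Z_2$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $\CK$, and residue field $k$ of characteristic $2$. A bar denotes reduction modulo $\pi$. Give $\mathbf L=\CO e\oplus\CO f$ the symmetric form with $(e,e)=1$, $(e,f)=0$ and $(f,f)=-1$. For $\theta\in1+2\CO$, define
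\[
\rho(\sigma)=\begin{pmatrix}\frac{\theta+\theta^{-1}}2&\frac{\theta-\theta^{-1}}2\\[2pt] \frac{\theta-\theta^{-1}}2&\frac{\theta+\theta^{-1}}2\end{pmatrix}^{\eta(\sigma)}\begin{pmatrix}-1&0\\0&1\end{pmatrix}^{\chi(\sigma)}.
\]
This representation preserves the form and is trivial modulo $2$. Over $\CK$ it is induced from the character $\theta^\eta$ of $G_K$. If $\chi(\sigma)=1$ and $\eta(\sigma)=a$, then $\rho(\sigma)$ is the reflection in the vector
\begin{equation}\label{ea}
e_a=\frac{\theta^a+1}2\,e+\frac{\theta^a-1}2\,f,\qquad (e_a,e_a)=\theta^a.
\end{equation}
The reduction $\bar e_a$ depends only on $a$ modulo $2$. Given also a character $\kappa:G_\Q\to1+\pi\CO$ which factors through $\omega$, put
\[
\bT=T\otimes\mathbf L(\kappa),\qquad W=\bT\otimes\CK,
\]
and define $\bT^\pm$ and $W^\pm$ in the same way. Thus $\bar\bT=A\otimes k^2$, with trivial action on $k^2$. For every place $v$, put
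\[
\CM_v=\Ker\bigl(H^1(G_v,\bT)\to H^1(G_v,W^-)\bigr).
\]
This is a saturated submodule, so $\CM_v/\pi$ embeds in $H^1(G_v,A)\otimes k^2$.

The field $k$ may be infinite. Since the cohomology of $\bar\bT$ is that of $A$ tensored with $k^2$, the cohomology of $\bT$ is still finitely generated over $\CO$, and satisfies the usual Euler characteristic formula. For finite $v$, the group $H^2(G_v,\bT)$ is the module of coinvariants of $\bT(-1)$. The same applies to $\bT^\pm$.

\begin{lem}\label{const}
Let $v$ be finite. Consider a compact family of actions of $G_v$ on $\bT$ of the above form, for each of which $H^0(G_v,W^-)$, $H^2(G_v,W)$ and $H^2(G_v,W^+)$ vanish. There is an $m\geq1$ such that $2^m$ kills $H^0(G_v,W^-/\bT^-)$, $H^2(G_v,\bT)$ and $H^2(G_v,\bT^+)$ for all members. If two members agree modulo $2^{n+3m}$, their modules $\CM_v$ have the same image in $H^1(G_v,\bT/2^n)$.
\end{lem}

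\begin{proof}
For a single member some $m$ works. Whether it does depends only on the action modulo $2^{m+1}$, so compactness gives a uniform $m$. Note that $H^0(G_v,W^-/\bT^-)$ is the torsion submodule of $H^1(G_v,\bT^-)$.

Let $\bT$ and $\bT'$ be the two members, and let $z\in\CM_v$. Since $2^m$ kills $H^2(G_v,\bT')$, there is a $z_1\in H^1(G_v,\bT')$ congruent to $z$ modulo $2^{n+2m}$. Its image $z_1^-$ in $H^1(G_v,\bT'^-)$ satisfies $2^mz_1^-=2^{n+2m}u$ for some class $u$. Lift $2^mu$ to $z_2\in H^1(G_v,\bT')$. Then $z_1-2^nz_2$ lies in $\CM'_v$ and is congruent to $z$ modulo $2^n$.
\end{proof}

The argument for the next lemma is due to Nekov\'a\v r (compare \cite[\S10.7]{Ne}). We include it in order to cover the prime $2$.

\begin{lem}\label{parity}
If $K_\infty/K$ is anticyclotomic, then $(-1)^{g(K_\infty)}=w(E/K)$.
\end{lem}

\begin{proof}
Take $\CO=\Z_2$ and $\kappa=1$, and let $S$ contain the primes ramified in $K$. Let $\Sel_\theta\subset H^1(G_S,W/\bT)$ be the Selmer group whose local conditions are the images of the $\CM_v\otimes\Q_2$. Then $\Sel_1$ has the same corank $s$ as $\Sel_{2^\infty}(E/K)$. Choose $n\geq2$ such that $2^{n-1}$ kills the quotient of $\Sel_1$ by its divisible part. As $H^0(G_S,A)=0$, the group $\Sel_\theta[2^n]$ consists of the classes in $H^1(G_S,\bT/2^n)$ which lie locally in the images of the $\CM_v$. The hypotheses of Lemma \ref{const} hold at $\theta=1$, and hence nearby. So $\Sel_\theta[2^n]=\Sel_1[2^n]$ for $\theta$ close to $1$.

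By Lemma \ref{control}, we can choose such a $\theta$ with $\corank\Sel_\theta=g(K_\infty)$. Then $s-g(K_\infty)$ is the number of cyclic factors of order at least $2^n$ in the quotient of $\Sel_\theta$ by its divisible part. Now $\bT$ has a perfect alternating pairing with values in $\Z_2(1)$, and the local conditions are self-dual. By Flach \cite{Fl}, this finite quotient carries a non-degenerate skew-symmetric pairing. In such a group, each cyclic factor of order at least $4$ occurs an even number of times. Hence $g(K_\infty)\equiv s\bmod 2$. Finally, $(-1)^s=w(E/K)$ by Monsky's $2$-parity theorem \cite{Mo}, applied to $E$ and to its twist by $K$.
\end{proof}

\section{Descent at the generic point of a tower}

A non-zero class in $H^1(\Q,A)$ cuts out an extension of $\Q$ with group $A\rtimes S_3=S_4$, so it is locally non-trivial at infinitely many primes. We may therefore fix a finite set $\Sigma_0$, containing $\infty$, $2$ and the bad primes, such that $H^1(G_{\Sigma_0},A)$ injects into $\bigoplus_{v\in\Sigma_0}H^1(G_v,A)$. Every larger set has the same property. Let $S$ be the union of $\Sigma_0$ and the set of primes ramified in $K$.

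For each prime $\ell\notin\Sigma_0$, choose a Frobenius element $\varphi_\ell\in G_\ell$ and a generator $\tau_\ell$ of tame inertia, independently of $K$. Put $A_\ell=A^{\varphi_\ell}$ and $a_\ell=\omega(\varphi_\ell)\bmod2$. Let $\chi_\ell$ be the quadratic character of conductor $\ell$.

Define two non-trivial quadratic characters by $\chi^{(1)}=\eta\bmod2$ and $\chi^{(0)}=\chi+\chi^{(1)}$. A prime $\ell\in S\setminus\Sigma_0$ ramifies in exactly one of them, namely in $\chi^{(\nu)}$ with $\nu=\eta(\tau_\ell)\bmod2$. We call $\nu$ the \emph{block} of $\ell$. The image of $\tau_\ell$ in $\Z_2\rtimes\{\pm1\}$ is a reflection, which generates its own normalizer. Hence $y_\ell=\varphi_\ell\tau_\ell^{\chi(\varphi_\ell)}$ has trivial image there. In particular,
\begin{equation}\label{block}
\rho(y_\ell)=1,\qquad \chi^{(1-\nu)}(\varphi_\ell)=0.
\end{equation}

\emph{In this section we assume that both blocks are non-empty.} Then $\omega$ and $\eta$ are independent modulo $2$ on $G_K$, so they form a basis of $\mathrm{Hom}(G_K,\Z_2)$. The tautological character of a given $K_\infty/K$ is therefore $(1+X)^{c_1\omega+c_2\eta}$, with $c_1,c_2\in\Z_2$ not both even. The tower is anticyclotomic if and only if $c_1=0$. When $c_2$ is even, we choose $X$ so that $c_1=1$.

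Let $\CO_0$ be the completion of the local ring of $\Z[\alpha]$ at the prime $(2)$, and put
\[
\CO_j=\CO_0[X]/(X^{2^j}-2\alpha)\qquad(j\geq0).
\]
This is a complete discrete valuation ring with residue field $k=\F_2(\alpha)$, and $\Lambda$ embeds in it. Let $j_0\geq2$ be an integer depending only on $E$, to be chosen below. We divide the towers into three types, and take $\CO=\CO_j$ with $j$ as in the table.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{condition}&j&\bar e_1&U\\ \hline
\mathrm{I}&\ord_2c_2=0&0&(1+\alpha)e+\alpha f&k^2\\
\mathrm{II}&0<\ord_2c_2<j_0&\ord_2c_2&(1+\alpha)e+\alpha f&k^2\\
\mathrm{III}&\ord_2c_2\geq j_0&1&e&ke
\end{array}
\]
In each case we form $\bT$ with $\kappa=(1+X)^{c_1\omega}$ and $\theta=(1+X)^{c_2}$. Then $\bar e_0=e$, the vector $\bar e_1$ is as shown, and $U$ denotes the span of $\bar e_0$ and $\bar e_1$. Put
\[
\CS=\Ker\bigl(H^1(G_S,\bT)\to H^1(G_2,W^-)\bigr).
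\]
A relation between cocycles modulo coboundaries is a system of linear equations, so classes which are independent over $\Lambda$ remain independent over $\CK$. By Lemma \ref{control} and Shapiro's lemma, $\CS$ has rank at least $g(K_\infty)$. It is saturated, whence
\begin{equation}\label{red}
\CS/\pi\subset H^1(G_S,A)\otimes k^2,\qquad\dim_k\CS/\pi\geq g(K_\infty).
\end{equation}

For fixed $j$ and $v$, the action of $G_v$ on $\bT$ belongs to a compact family which is independent of $K$. Its parameters are $c_1\in\Z_2$, $c_2\in2^j\Z_2$, and a homomorphism $G_v\to\Z_2\rtimes\{\pm1\}$.

\begin{lem}\label{half}
For finite $v$, this family satisfies the hypotheses of Lemma \ref{const}. For all $v\neq2$ we have $H^1(G_v,W)=0$. For all $v$, the dimension of $\CM_v/\pi$ is half that of $H^1(G_v,A)\otimes k^2$. If $c_2=0$, then $\CM_v/\pi$ is the direct sum of its $e$- and $f$-components, and each has half the dimension of $H^1(G_v,A)$.
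\end{lem}

\begin{proof}
Let $v$ be finite. On an open subgroup of $G_v$, the module $W$ is a sum of twists of $V$ by characters $(1+X)^\phi$, with $\phi$ a homomorphism to $\Z_2$. If $\phi\neq0$, some element has only eigenvalues which are transcendental over $\Q_2$. If $\phi=0$, we use that $V$ and $V^-$ have no invariants under an open subgroup. It follows that $H^0(W)$, $H^0(W^-)$, $H^2(W)$ and $H^2(W^+)$ all vanish.

By the Euler characteristic formula, $H^1(G_v,W)=0$ for $v\neq2$, while $\CM_2$ has rank $2$. The $\pi$-torsion of $\CM_v$ is $H^0(G_v,\bar\bT)$, of dimension $h^0$ say. Since $H^1(G_v,\bar\bT)$ has dimension $2h^0$ for $v\neq2$ and $2h^0+4$ for $v=2$, the dimension is as stated. For $c_2=0$ the same argument applies to each summand. Finally, for $v=\infty$, complex conjugation has trace $0$ on $T\otimes e$ and on $T\otimes f$. Each of these therefore has isomorphic $H^1$ and $H^2$, which gives the assertion.
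\end{proof}

We turn to the primes $\ell\in S\setminus\Sigma_0$. Put $w_\ell=\ord_2\omega(\varphi_\ell)$. We call $\ell$ \emph{active} if $\varphi_\ell$ is trivial on $A$ and $w_\ell\geq j$, or if $\varphi_\ell$ has order $2$ on $A$ and $w_\ell\geq j-1$. We call $\ell$ \emph{special} if $\varphi_\ell$ has order $2$ on $A$ and $w_\ell=j-1$.

\begin{lem}\label{tame}
Let $\ell\in S\setminus\Sigma_0$ lie in block $\nu$, and let $z$ be a cocycle of $G_\ell$ with values in $\bT$. Then $z(\tau_\ell)=x\otimes e_{\eta(\tau_\ell)}$, where $x\in T\otimes\CO$ and $\bar x\in A_\ell\otimes k$. If $\ell$ is not active, then $\bar x=0$. If $\ell$ is active, then
\[
\bigl\langle u,(\bar z(y_\ell),\bar e_\nu)\bigr\rangle=D^0_\ell(u,\bar x)\qquad\text{for all }u\in A_\ell.
\]
Here $D_\ell^0$ is a bilinear form on $A_\ell$ with values in $\F_2+\F_2\alpha$. It depends only on $j$, on $c_1\bmod2$, on $\omega(\varphi_\ell)\bmod2^{j_0}$, and on the action of $\varphi_\ell$ on $E[4]$. If $\ell$ is special, its single entry lies in $\alpha+\F_2$.
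\end{lem}

\begin{proof}
By Lemma \ref{half}, $z$ is the coboundary of an element of $W$. Decompose this element under the reflection $\rho(\tau_\ell)$. We find that $z(\tau_\ell)$ has the stated form, and that the component $x'\in T\otimes\CO$ of $z(y_\ell)$ along $e_{\eta(\tau_\ell)}$ satisfies
\[
Mx=-2x',\qquad M=(1+b)\varphi_\ell-1,\qquad b=\kappa(\varphi_\ell)-1.
\]
In particular $\bar x\in A_\ell\otimes k$, and $\bar x'=(\bar z(y_\ell),\bar e_\nu)$. In type I we have $b\equiv2c_1a_\ell\alpha\bmod4$. In the other types, $b$ is congruent modulo $2\pi$ to $X^{2^{w_\ell}}$ times an element of $1+\pi\CO$.

Suppose $\varphi_\ell$ is trivial on $A$. If $b\notin2\CO$, then $\bar x=0$. Otherwise $\bar x'=\overline{M/2}\,\bar x$, as required. Suppose next that $\varphi_\ell$ has order $2$ on $A$. Its trace is even, so $\det M\equiv\det(\varphi_\ell-1)+b^2\bmod2\pi$. We have $(\det M)x=-2\,\mathrm{adj}(M)x'$. If $b^2\notin2\CO$, this gives $\bar x=0$. Otherwise we divide by $2$, and note that $\mathrm{adj}(M)$ reduces to the map $u'\mapsto\langle u,u'\rangle u$, where $u$ generates $A_\ell$. Hence $D_\ell^0(u,u)=\overline{\det M/2}$. For special $\ell$ we have $\overline{b^2/2}=\alpha$.
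\end{proof}

The conditions of Lemma \ref{tame} define a subspace $\CL_\ell$ of $H^1(G_\ell,A)\otimes k^2$ of dimension $2\dim A_\ell$, which is half of the total. In type III it is the direct sum of its $e$- and $f$-components, each of dimension $\dim A_\ell$.

\begin{lem}\label{three}
If $j_0$ is large enough in terms of $E$, then $\CS/\pi\subset H^1(G_S,A)\otimes ke$ for all towers of type III.
\end{lem}

\begin{proof}
Let $m$ be given by Lemma \ref{const} for $v=2$ and $j=1$. Let $f_0\in\Lambda$ be given by Lemma \ref{control}(ii) for the set $\Sigma_0$. Choose $n$ with $2^mf_0\notin2^n\CO_1$, and then $j_0$ so large that $\theta\equiv1\bmod2^{n+1}$ in type III.

For $z\in\CS$, the $f$-component $z_f$ of $z$ modulo $2^n$ is a cocycle with values in $T\otimes(\CO/2^n)(\kappa)$. It is unramified outside $\Sigma_0$, by Lemma \ref{tame} and \eqref{ea}. Also $2^mz_f\in\fS(\CO/2^n)$, so $2^mf_0$ kills the class of $z_f$. If $\bar z_f$ were a non-zero class, the annihilator of $z_f$ would be exactly $2^n\CO$, since $H^0(\Q,A)=0$. Hence $\bar z_f=0$.
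\end{proof}

We now construct the additional equation. Let $Q$ be the quadratic form on $A$ which takes the value $1$ on the three non-zero points, and extend it to $A\otimes k$. Then
\[
Q(u\otimes e+u'\otimes f)=Q(u)+Q(u')
\]
defines a Galois invariant quadratic form on $\bar\bT$, with $Q(u\otimes\bar e_\nu)=Q(u)$. The resulting division of the cup product by $2$ is a variant of the quadratic forms of Zarhin, and of Poonen and Rains \cite{PR}.

\begin{prop}\label{quad}
Suppose $j=0$ and $c_1\neq0$. There are quadratic forms $\lambda_v:\CM_v\to\CK/\CO$, depending only on the parameters at $v$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\sum_{v\in S}\lambda_v(z)=0$ for all $z\in\CS$, and $\lambda_\infty=0$.
\item[(ii)] For $\ell\in S\setminus\Sigma_0$ we have $\lambda_\ell(z)=\frac12a_\ell Q(\bar x)$, with $x$ as in Lemma \ref{tame}.
\item[(iii)] Let $v\in\Sigma_0$ be finite, and let $m$ be as in Lemma \ref{const}. Then $2^{2m+1}\lambda_v=0$. There is an $n$ with the following property. If two sets of parameters, both with $c_1\neq0$, agree modulo $2^n$, and if $z\in\CM_v$ and $z'\in\CM_v'$ agree modulo $2^{2m+1}$, then $\lambda_v(z)=\lambda_v'(z')$.
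\end{enumerate}
\end{prop}

\begin{proof}
Here we may take $\pi=2$. The forms on $T$ and $\mathbf L$ give an alternating pairing $\bT\times\bT\to\CO(\mu)$, where $\mu$ is $\kappa^2$ times the cyclotomic character. Its reduction is the polarization of $Q$. For a cocycle $z$, choose a continuous cochain $\tilde Q_z$ with values in $\CO$ which lifts $\sigma\mapsto Q(\bar z(\sigma))$. Then $z\cup z\equiv d\tilde Q_z\bmod2$, so
\[
s(z)=\tfrac12(z\cup z-d\tilde Q_z)
\]
is a $2$-cocycle with values in $\CO(\mu)$. Its class does not depend on the lift. The coboundary of $\sigma\mapsto\langle z(\sigma),z'(\sigma)\rangle$ is $z'\cup z-z\cup z'$. Therefore, in cohomology,
\[
s(z+z')=s(z)+s(z')+z\cup z',\qquad s(az)=a^2s(z).
\]
If $z=du$ with $u\in\bT$, we may take $\tilde Q_z=u\cup z$, and then $s(z)=0$. Thus $s$ is a quadratic map on $H^1$, both globally and locally.

Put $\varpi=(1+X)^{2c_1}-1$, which is non-zero. Since $\kappa^2\equiv1\bmod\varpi$, division by $\varpi$ is a Galois equivariant map $\CO(\mu)\to(\CK/\CO)(1)$. We define
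\[
\lambda_v(z)=\inv_v\bigl(s(z)/\varpi\bigr)\in\CK/\CO.
\]
Assertion (i) follows from the reciprocity law and the vanishing of $H^2(G_\infty,\CO(\mu))$.

Let $v$ be finite and $z\in\CM_v$. Write $z=z^++du$, where $u\in2^{-m}\bT$ and $z^+$ is a cocycle with values in $2^{-m}\bT^+$. As $W^+$ is isotropic, we have $s(z)=d\phi$, where
\[
\phi=\tfrac12(u\cup z-z^+\cup u-\tilde Q_z).
\]
Thus $\phi$ has values in $2^{-2m-1}\CO$ and is a cocycle modulo $\CO$. Let
\[
\zeta=\frac{1-\kappa^{-2}}\varpi=\frac{1-(1+\varpi)^{-\omega}}\varpi,
\]
which is a cocycle with values in $\CO(\kappa^{-2})$. The coboundaries of $\phi$ formed with $\mu$ and with the cyclotomic character differ by $\varpi\,\zeta\cup\phi$. Hence
\begin{equation}\label{lam}
\lambda_v(z)=\inv_v(\zeta\cup\phi).
\end{equation}

Take $v=\ell\notin\Sigma_0$. Then $\zeta$ is unramified, so \eqref{lam} equals $\zeta(\varphi_\ell)\phi(\tau_\ell)$ up to a factor in $1+2\CO$. We have $z^+=0$. Also $\langle u,z(\tau_\ell)\rangle=0$, because the two eigenspaces of $\tau_\ell$ are orthogonal and the pairing is alternating. So $\phi(\tau_\ell)\equiv\frac12Q(\bar x)\bmod\CO$. Since $\zeta(\varphi_\ell)\equiv a_\ell\bmod2$, we obtain (ii).

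For (iii), choose cocycles $z$ and $z'$ which agree modulo $2^{2m+1}$. Since $2^m$ kills $H^0(G_v,W^-/\bT^-)$, we may choose $u$ and $u'$ to agree modulo $2^{m+1}$. Then $\phi\equiv\phi'\bmod\CO$. Moreover, $\zeta(\sigma)$ is a power series in $\varpi$ with coefficients in $\Z_2$. It is therefore uniformly continuous in $c_1$, even as $c_1\to0$. Now (iii) follows from \eqref{lam}.
\end{proof}

It remains to write all these conditions in coordinates. Choose a set $\Sigma$ with $\Sigma_0\subset\Sigma\subset S$, and put $t=\#(\Sigma\setminus\Sigma_0)$. Let
\[
\CH=\bigoplus_{v\in\Sigma}H^1(G_v,A),\qquad H=H^1(G_\Sigma,A),\qquad d=\dim H.
\]
The sum of the local Tate pairings on $\CH$ is alternating, because $z\cup z=d(Q\circ z)$. By Poitou--Tate duality, $H$ is a Lagrangian subspace of $\CH$, and so $d=O(t+1)$. Fix a Lagrangian complement $H'$, and identify it with the dual of $H$.

For $\ell\notin\Sigma$, the same duality shows that $H^1(G_{\Sigma\cup\{\ell\}},A)$ has dimension $d+\dim A_\ell$. Hence for $u\in A_\ell$ it contains a unique class $s_\ell(u)$ which has value $u$ at $\tau_\ell$ and whose image in $\CH$ lies in $H'$. Define
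\[
\ev_\ell(h,u)=\langle u,h(\varphi_\ell)\rangle,\qquad R_{\ell\ell'}(u,u')=\langle u,s_{\ell'}(u')(\varphi_\ell)\rangle
\]
for $h\in H$, $u\in A_\ell$ and $u'\in A_{\ell'}$. By reciprocity, the image of $s_\ell(u)$ in $H'$ is $\ev_\ell(\cdot,u)$, and
\begin{equation}\label{sym}
R_{\ell\ell'}(u,u')=R_{\ell'\ell}(u',u)\qquad(\ell\neq\ell').
\end{equation}

Write $S\setminus\Sigma=\{\ell_1,\dots,\ell_r\}$, and replace subscripts $\ell_i$ by $i$. Let $\nu(i)$ be the block of $\ell_i$. Let $J=J_0\sqcup J_1$ be the set of active indices, divided according to block. For $h\in H\otimes U$, put $h_\nu=(h,\bar e_\nu)\in H\otimes k$. For $i\in J$, put
\begin{equation}\label{Di}
D_i(u,u')=D_i^0(u,u')+R_{ii}(u,u')+\chi(\varphi_i)\langle u,u'\rangle.
\end{equation}
We consider the following equations in the unknowns $x_i\in A_i\otimes k$ $(i\in J)$ and $\beta=(h,h')\in(H\oplus H')\otimes U$:
\begin{equation}\label{sys}
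\begin{aligned}
D_i(\cdot,x_i)+\sum_{i'\in J,\ i'\neq i}(\bar e_{\nu(i)},\bar e_{\nu(i')})\,R_{ii'}(\cdot,x_{i'})&=\ev_i(h_{\nu(i)},\cdot)\qquad(i\in J),\\
\sum_{i\in J}\ev_i(\cdot,x_i)\otimes\bar e_{\nu(i)}&=h'.
\end{aligned}
\end{equation}
A \emph{boundary datum} consists of a type, values of $j$ and of $c_1\bmod2$, a subspace $\CL\subset\CH\otimes U$ of dimension $d\dim U$, and, in type I, a quadratic form $\lambda$ on $\CL$. From now on, $C$ denotes a constant depending only on $E$, which may change from line to line.

\begin{prop}\label{descent}
There is a list of at most $C^{t+1}$ boundary data, depending only on $E$ and $\Sigma$, such that for every $K$ and $K_\infty$ as above some member of the list has the following properties.
\begin{enumerate}
\item[(i)] The solutions of \eqref{sys} with $\beta\in\CL$ form a space of dimension at least $g(K_\infty)$.
\item[(ii)] If $K_\infty$ is of type I and not anticyclotomic, and $g(K_\infty)>0$, then some non-zero such solution satisfies one of the conditions
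\begin{equation}\label{extra}
\text{\rm(a)}\quad\sum_{i\in J}a_iQ(x_i)=\lambda(\beta),\qquad\qquad\text{\rm(b)}\quad\lambda\neq0\ \text{ and }\ \lambda(\beta)=0.
\end{equation}
\end{enumerate}
Both assertions remain true over $\F_q$ when $\alpha$ is specialized to an element with $\F_2(\alpha)=\F_q$, provided $q$ is large enough in terms of $E$.
\end{prop}

\begin{proof}
Let $z\in\CS$. By Lemmas \ref{tame} and \ref{three}, we can write
\[
\bar z=h+\sum_{i\in J}s_i(x_i)\otimes\bar e_{\nu(i)},\qquad h\in H\otimes U.
\]
Let $\beta$ be the image of $\bar z$ in $\CH\otimes U$. Then the first line of \eqref{sys} is the relation of Lemma \ref{tame}, and the second computes the component of $\beta$ in $H'\otimes U$.

For each $j$, cover the compact space of parameters at $\Sigma_0$ by finitely many small open sets, and choose a representative in each. For type I, choose representatives with $c_1\neq0$. For type III, we need only cover the locus $c_2=0$, provided $j_0$ is large enough, and we choose representatives on this locus. This fixes $j_0$, and leaves finitely many values of $j$ for type II.

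By Lemma \ref{const}, the component of $\beta$ at $v\in\Sigma_0$ lies in $\CM'_v/\pi$, where $\CM_v'$ belongs to a nearby representative. Let $\CL$ be the intersection of $\CH\otimes U$ with the direct sum of these spaces and of the $\CL_\ell$ for $\ell\in\Sigma\setminus\Sigma_0$. It has the right dimension by Lemma \ref{half}. For each $\ell$ there are boundedly many possible $\CL_\ell$. Now (i) follows from \eqref{red}.

For (ii), take $z\in\CS$ with $\bar z\neq0$. Put $\CM'=\bigoplus_{v\in\Sigma_0}\CM'_v$ and $\lambda'=\sum_{v\in\Sigma_0}\lambda'_v$. By Lemma \ref{const} and Proposition \ref{quad}, there is a $z'\in\CM'$ with the same reduction as $z$ at $\Sigma_0$, such that
\[
\lambda'(z')+\tfrac12\sum_{\ell\in S\setminus\Sigma_0}a_\ell Q(\bar x_\ell)=0.
\]
Let $b\geq1$ be minimal with $2^b\lambda'=0$. Then $2^{b-1}\lambda'$ is a quadratic form on $\CM'/2$ with values in $\frac12\CO/\CO=k$. If $b=1$, we add to it the terms with $\ell\in\Sigma\setminus\Sigma_0$ to define $\lambda$, and obtain (a). If $b>1$, we take $\lambda=2^{b-1}\lambda'$, and obtain (b).

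For the last assertion, note that only finitely many subspaces and forms occur at $\Sigma_0$. So for large $q$ they specialize, keeping their dimensions, and the non-zero forms stay non-zero. The $\CL_\ell$ specialize for every $\alpha$. The dimension of a space of solutions cannot drop under specialization, and a non-zero solution can be scaled so as to have a non-zero specialization.
\end{proof}

\section{A random linear system}

Fix $\delta>0$, and let $N$ be large. Put $n=\lfloor N^{3/10}\rfloor$ and $q=2^n$, and choose $\alpha$ with $\F_2(\alpha)=\F_q$. In this section we study \eqref{sys} over $\F_q$. We suppose that $\#J\leq10N$ and $d=O(N^{3/10})$. The forms $R_{ii'}$ with $i<i'$ are now independent and uniformly random over $\F_2$, and those with $i>i'$ are given by \eqref{sym}. All the other coefficients are fixed. The $D_i$ are arbitrary, except that $D_i\in\alpha+\F_2$ for special $i$. We assume that each of $J_0$ and $J_1$ contains at least $\delta N$ indices of each of the following kinds:
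\begin{enumerate}
\item[(F1)] indices with $\ev_i(h,\cdot)\neq0$, for any given non-zero $h\in H$;
\item[(F2)] in type I, indices with $A_i=A$ and $a_i=1$;
\item[(F3)] in types II and III, special indices with $\ev_i(h,\cdot)=0$, for any given $h\in H$.
\end{enumerate}
Taking coordinates over $\F_2$, we see that (F1) also holds for non-zero $h\in H\otimes\F_q$. In particular, a solution of \eqref{sys} with $x=(x_i)=0$ has $\beta=0$.

\begin{lem}\label{moment}
Fix $\beta$. The expected number of $x\neq0$ satisfying \eqref{sys} is at most $2q^{1-2d}$ in type I, and at most $2q^{-d\dim U}$ in types II and III. In type I, the expected number for which $\sum a_iQ(x_i)$ also takes a prescribed value is at most $2q^{-2d}$.
\end{lem}

\begin{proof}
Put $m=\sum_{i\in J}\dim A_i$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. We detect the equations with the character $(-1)^{\Tr}$. For the first line of \eqref{sys} we use multipliers $y_i\in A_i\otimes\F_q$, and for the second a multiplier $\upsilon\in H\otimes U$. If $\sum a_iQ(x_i)$ is prescribed we use a further multiplier $c'\in\F_q$, and otherwise we put $c'=0$. The expectation is then a sum over $x\neq0$, $y$, $\upsilon$ and $c'$, divided by $q^{m+d\dim U}$, or by $q^{m+2d+1}$ when $c'$ is present. A contribution to this sum will be called \emph{negligible} if it is at most $q^m2^{-\epsilon N}$ for a fixed $\epsilon>0$. This notion is unaffected by factors $2^{O(n^2)}$, $N^{O(n)}$ or $q^{O(d)}$.

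Choose a basis of each $A_i$. The coordinates of $(x_i,y_i)$ form one or two vectors in $\F_q^2$. Give $\F_q^2$ the symplectic $\F_2$-form $[(x,y),(x',y')]=\Tr(xy'+x'y)$, and put $\gamma=(\bar e_0,\bar e_1)$. Averaging over the $R_{ii'}$ kills a term unless any two vectors $p,p'$ belonging to different indices satisfy
\begin{equation}\label{orth}
[p,p']=0\ \text{ if the blocks are equal},\qquad[p,\gamma p']=0\ \text{ otherwise}.
\end{equation}

Consider a tuple $(x,y)$ satisfying \eqref{orth}. Delete indices from $J_\nu$ one at a time, as long as some deletion decreases the $\F_2$-span of the remaining vectors. After at most $2n$ deletions we reach a span $P_\nu$ which does not change when one more index is omitted. By \eqref{orth}, every vector of the block, deleted or not, is orthogonal to $P_\nu$. In particular $\dim P_\nu\leq n$. The number of tuples with $\dim P_\nu<n$ for some $\nu$ is at most
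\[
N^{O(n)}\,2^{O(n^2)}\,q^m\,2^{-\delta N},
\]
which is negligible. For the other tuples, each $P_\nu$ is Lagrangian and contains all the vectors of its block. Moreover $\gamma P_0=P_1$ and $\gamma P_1=P_0$. In type III we have $\gamma=1$, so $P_0=P_1$. In types I and II, $\gamma^2=1+\alpha^2$ generates $\F_q$, so $P_0=P_1$ is an $\F_q$-line.

Up to a negligible error, we may therefore sum over these Lagrangians $P$, and over all tuples of vectors in $P$. The line $x=0$ is to be omitted, since $x\neq0$. For given $(P,\upsilon,c')$, the sum over tuples factors, up to sign, as the product over $i$ of the sums of $(-1)^{\Phi_i}$ on $A_i\otimes P$, where
\[
\Phi_i=\Tr\bigl(D_i(y_i,x_i)+\ev_i(h_{\nu(i)},y_i)+\ev_i(\upsilon_{\nu(i)},x_i)+c'a_iQ(x_i)\bigr).
\]
This is a quadratic form over $\F_2$. If it is non-zero, the mean of $(-1)^{\Phi_i}$ has absolute value at most $1/2$. Call $(P,\upsilon,c')$ \emph{major} if $\Phi_i$ is non-zero for fewer than $\delta N/3$ indices. A major triple contributes at most $q^m$, and the other triples are negligible. It remains to count the major triples.

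In type I, the space $P$ is one of the $q$ lines $y=cx$. Suppose two major triples have the same $P$, and subtract their forms $\Phi_i$. Polarizing at an index as in (F2), we find that the two values of $c'$ agree. Then (F1) shows that the two values of $\upsilon$ agree. So there are at most $q$ major triples, whether or not $c'$ is present. This gives both bounds in type I.

In types II and III, a major triple has $\Phi_i=0$ for some special $i$. Polarizing gives $[p,D_ip']=0$ for all $p,p'\in P$. So $\alpha P=P$, and $P$ is again a line $y=cx$. For special $i\in J_0$, with $u_i$ the generator of $A_i$, the vanishing of $\Phi_i$ now means that
\[
\ev_i(ch_0+\upsilon_0,u_i)=\sqrt{cD_i}.
\]
Suppose $c\neq0$. Choose an $\F_2$-linear form on $\F_q$ which takes the value $1$ at both $\sqrt{c\alpha}$ and $\sqrt{c(\alpha+1)}$. Applying it to $ch_0+\upsilon_0$ gives an $h''\in H$ with $\ev_i(h'',u_i)=1$ for all but fewer than $\delta N/3$ special $i\in J_0$. This contradicts (F3). Hence $c=0$, and then $\upsilon=0$ by (F1). So there is only one major triple.
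\end{proof}

We call the system \eqref{sys}, together with a boundary datum, \emph{exceptional} in the following cases. In types II and III, it has a non-zero solution with $\beta\in\CL$. In type I, either it has two independent solutions with $\beta\in\CL$, or it has a non-zero one which satisfies (a) or (b) of \eqref{extra}.

\begin{cor}\label{prob}
For a given boundary datum, the system is exceptional with probability $O(1/q)$.
\end{cor}

\begin{proof}
Sum Lemma \ref{moment} over the $q^{d\dim U}$ elements of $\CL$. In type I, the expected number of non-zero solutions is at most $2q$, while two independent solutions give $q^2-1$ of them. A non-zero form $\lambda$ has at most $2q^{2d-1}$ zeros. So in each of the remaining cases, the expected number of the non-zero solutions in question is at most $4$. Since one such solution gives $q-1$ by scaling, Markov's inequality completes the proof.
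\end{proof}

\section{Distribution of the symbols}

Put $N=\log\log Z$ and $Y_0=\exp(N^4)$. Fix a positive integer $D_0$, squarefree apart from a factor $4$, which has at most $N^{3/10}$ prime factors, none exceeding $Y_0$. Let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $D_0$. By a \emph{tuple} we now mean a sequence $(\ell_1,\dots,\ell_r)$ of distinct primes greater than $Y_0$, with $r\leq10N$ and $D_0\ell_1\cdots\ell_r\leq Z$. Implied constants depend only on $E$.

Let $s_\ell^0$ and $R^0_{\ell\ell'}$ be defined like $s_\ell$ and $R_{\ell\ell'}$, with $\Sigma_0$ in place of $\Sigma$. The \emph{signature} of $\ell$ consists of the following data:
\begin{itemize}
\item the action of $\varphi_\ell$ on $E[4]$, and $\omega(\varphi_\ell)\bmod2^{j_0}$;
\item the values at $\varphi_\ell$ of $\chi_\ell$ and of all quadratic characters of $G_\Sigma$;
\item the forms $\ev_\ell$ and $R_{\ell\ell}$, and the map $s_\ell-s_\ell^0:A_\ell\to H$.
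\end{itemize}
There are at most $C^{t+1}$ signatures. The \emph{pair symbols} of a tuple are the $\chi_{i'}(\varphi_i)$ and the entries of the $R_{ii'}$, for $i<i'$. Together with the signatures, they determine the corresponding symbols for $i>i'$. The next lemma is proved by a standard bilinear argument (compare \cite[\S5]{FIMR}).

\begin{lem}\label{equi}
Fix $r$ and the signatures of $\ell_1,\dots,\ell_r$. The numbers of tuples which realize the various possible values of the pair symbols differ from their mean by $O(ZD_0^{-1}\exp(-N^3))$.
\end{lem}

\begin{proof}
It suffices to prove this bound for the sum of a non-trivial character of the pair symbols. Choose a pair of primes $\ell,\ell'$ on whose symbols the character depends, and fix all the other primes. The remaining factors, and the conditions on signatures, become coefficients of modulus at most $1$ which depend on $\ell$ or on $\ell'$ alone. We may replace $R$ by $R^0$, since the difference is determined by the signatures. We remove the condition on the size of $\ell\ell'$ by Perron's formula, and divide into ranges $Y\leq\ell<2Y$ and $Y'\leq\ell'<2Y'$. This costs a factor $O((\log Z)^3)$. By \eqref{sym} and quadratic reciprocity, we may suppose $Y\leq Y'$.

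Let $F\subset\Q(A)$ be the fixed field of $\varphi_{\ell'}$, which is determined by the signature. Then $\varphi_{\ell'}$ is a Frobenius element at a prime $\mathfrak l'$ of $F$ of norm $\ell'$. Our character has the value $(-1)^{\Psi_\ell(\mathfrak l')}$, where
\[
\Psi_\ell(\sigma)=\epsilon\chi_\ell(\sigma)+\sum_a\langle u'_a,s_\ell^0(u_a)(\sigma)\rangle\qquad(\sigma\in G_F).
\]
Here $\epsilon\in\F_2$ and $\sum u'_a\otimes u_a\in A_{\ell'}\otimes A_\ell$ are fixed and not both zero. As $G_F$ fixes the $u'_a$, the map $\Psi_\ell$ is a quadratic character of $G_F$, unramified outside $\Sigma_0\cup\{\ell\}$. Its value on a conjugate $\sigma\tau_\ell\sigma^{-1}$ is $\epsilon+\sum_a\langle u'_a,\sigma u_a\rangle$. This is non-zero for some $\sigma\in G_\Q$, because $\F_2[S_3]$ maps onto $\F_2\times\mathrm{End}(A)$. So $\Psi_\ell$ is ramified above $\ell$.

Consequently the Hecke characters attached to two distinct primes $\ell$ have a non-principal product, with modulus of norm $O(Y^{12})$. By Landau's form of the P\'olya--Vinogradov inequality, the sum of this product over the ideals of norm at most $B$ is $O(Y^{b}B^{1-1/b})$, for an absolute integer $b$.

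Let $\Xi$ be our sum over $\ell$ and $\ell'$. Put $a=b(b+1)$ and $B=(2Y')^a$. Apply H\"older's inequality in $\ell$ with exponent $a$. This replaces the sum over $\mathfrak l'$ by a sum over ideals of norm at most $B$, with bounded coefficients. Cauchy's inequality in these ideals then gives
\[
|\Xi|^a\ll Y^{a-1}B^{1/2}\bigl(YB+Y^{2+b}B^{1-1/b}\bigr)^{1/2}\ll Y^{a-1/2}B.
\]
Thus $\Xi\ll YY'Y_0^{-1/(2a)}$. On summing over the other primes, we obtain the bound $ZD_0^{-1}(\log Z)^3(2N)^rY_0^{-1/(2a)}$, which is sufficient.
\end{proof}

For $h\in H$, let $F_h$ be the compositum of the field cut out by $A$ and $h$ with the cyclotomic layer of degree $2^{j_0}$. The minimal discriminant of $E$ is odd, so the quadratic subfield of $\Q(A)$ is not $\Q(\sqrt2)$. Hence $\Gal(F_h/\Q)$ is $S_4\times\Z/2^{j_0}$ if $h\neq0$, and $S_3\times\Z/2^{j_0}$ if $h=0$. We call a tuple \emph{typical} if the following hold.
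\begin{enumerate}
\item[(T1)] For each $h\in H$, each conjugacy class of $\Gal(F_h/\Q)$ contains $\varphi_i$ for at least $4\delta N$ indices $i$.
\item[(T2)] Each non-trivial quadratic character of $G_\Sigma$ is non-zero on some $\varphi_i$.
\end{enumerate}
These conditions depend only on the signatures.

\begin{lem}\label{typical}
There are $\delta,\epsilon>0$, depending only on $E$, such that at most $C^{t+1}e^{-\epsilon N}Z/D_0$ integers are products of tuples which are not typical.
\end{lem}

\begin{proof}
The fields $F_h$ have bounded degree, and discriminant at most $\exp(O(N^5))$. Their quadratic subfields do not depend on $h$ or $\Sigma$. By Stark \cite{St}, an exceptional zero of the zeta function of a normal field comes from a quadratic subfield, so here it is bounded away from $1$. By the effective Chebotarev theorem \cite{LO}, the primes $\ell\in(Y_0,Z^{1/2})$ in a given class therefore satisfy $\sum1/\ell\gg N$. The same holds for the primes at which a given non-trivial quadratic character $\psi$ of $G_\Sigma$ is non-zero, by the standard upper bound $\sum_{\ell\leq x}(-1)^{\psi(\varphi_\ell)}/\ell\leq\log\log(\operatorname{cond}\psi)+O(1)$.

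Let $\mathcal P$ be one of these sets of primes, and let $\Omega(a)$ count the primes of $\mathcal P$ dividing $a$. By \cite[Theorem 01]{HT},
\[
\sum_{a\leq Z/D_0}2^{-\Omega(a)}\ll\frac Z{D_0}\exp\Bigl(-\frac12\sum_{\ell\in\mathcal P}\frac1\ell\Bigr).
\]
So for small $\delta$, only $O(e^{-\epsilon N}Z/D_0)$ of these integers have $\Omega(a)<4\delta N$. There are at most $C^{t+1}$ sets $\mathcal P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write the absolute value of the discriminant of $K$ as $D_0\ell_1\cdots\ell_r$, where $D_0$ is its part supported on the primes up to $Y_0$. For any constant $C$, we have
\begin{equation}\label{D0}
\sum_{D_0}C^{\#\{\ell\mid D_0\}}D_0^{-1}\ll(\log Y_0)^C=N^{4C}.
\end{equation}
Taking $C=2$, we see that the fields for which $D_0$ has more than $N^{3/10}$ prime factors may be discarded. So may those with $r>10N$, by the mean value of the divisor function. By Lemma \ref{typical} and \eqref{D0}, we may also suppose that the tuple is typical.

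Fix $D_0$, $r$ and a typical sequence of signatures. Let $K$ be a field with these data, and let $\{1,\dots,r\}=B_0\sqcup B_1$ be its partition into blocks. Then
\[
\chi^{(\nu)}=\psi_\nu+\sum_{i\in B_\nu}\chi_i
\]
for quadratic characters $\psi_0,\psi_1$ of $G_\Sigma$, and \eqref{block} gives
\begin{equation}\label{redei}
\sum_{i'\in B_{1-\nu}}\chi_{i'}(\varphi_i)=\psi_{1-\nu}(\varphi_i)\qquad(i\in B_\nu,\ \nu=0,1).
\end{equation}
If $B_\nu$ were empty, then $\psi_\nu=\chi^{(\nu)}$ would be non-trivial and would vanish on every $\varphi_i$, contrary to (T2). So both blocks are non-empty, and \S3 applies.

Suppose that \eqref{conj} fails for some $K_\infty/K$. If $K_\infty$ is not anticyclotomic, then $g(K_\infty)\geq1$. If it is anticyclotomic, then $g(K_\infty)\geq2$ by Lemma \ref{parity}. In both cases, Proposition \ref{descent} shows that the system \eqref{sys} over $\F_q$ is exceptional for some boundary datum in the list.

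Let $\mathcal B$ be the set of values of the pair symbols for which there exist a partition into non-empty sets $B_0,B_1$, characters $\psi_0,\psi_1$, and a boundary datum in the list, such that \eqref{redei} holds and the system is exceptional. In \eqref{Di} we here read $\chi=\psi_0+\psi_1+\sum\chi_i$. We have just shown that the pair symbols of every field for which \eqref{conj} fails lie in $\mathcal B$. We now bound the probability of $\mathcal B$ for uniformly random pair symbols.

Fix a partition and $\psi_0,\psi_1$. The coefficient matrix of \eqref{redei} is the incidence matrix of a complete bipartite graph, which has rank $r-1$. So \eqref{redei} holds with probability at most $2^{1-r}$. Call the partition \emph{fair} if each class in (T1) occurs at least $\delta N$ times in each block. By Chernoff's inequality, at most $C^{t+1}e^{-\epsilon N}2^r$ partitions are not fair, after decreasing $\epsilon$ if necessary.

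A fair partition satisfies (F1)--(F3). Indeed, for (F1) we use the class of a double transposition in $S_4$ with trivial cyclotomic component. For (F2) we use the identity of $S_3$ with an odd cyclotomic component. For (F3) we use a transposition, with a cyclotomic component of valuation $j-1$. Once the symbols $\chi_{i'}(\varphi_i)$ are fixed, so are the $D_i$, while the $R_{ii'}$ with $i<i'$ remain independent and uniform. Hence Corollary \ref{prob} applies. Summing over partitions, characters and boundary data, we find that $\mathcal B$ has probability at most
\[
C^{t+1}\bigl(e^{-\epsilon N}+q^{-1}\bigr)\ll C^{t+1}2^{-N^{3/10}}.
\]

We finally apply Lemma \ref{equi}. There are $\exp(O(N^2))$ choices of $r$, signatures and pair symbols, so the error terms add up to $O(ZD_0^{-1}\exp(-N^3/2))$. Each integer $\ell_1\cdots\ell_r$ arises from $r!$ tuples. So the number of fields with given $D_0$ and a typical tuple for which \eqref{conj} fails is $O(C^{t+1}2^{-N^{3/10}}Z/D_0)$. By \eqref{D0}, the sum over $D_0$ is
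\[
O\bigl(ZN^{O(1)}2^{-N^{3/10}}\bigr)=O\bigl(Z\exp(-N^{1/4})\bigr).
\]
This completes the proof of Theorem \ref{main}.\qed

\section{An application of Theorem \ref{main}}

\begin{cor}\label{MW}
Let $E$ satisfy the Standing Hypothesis. The following holds for all $K$ outside the exceptional set of Theorem \ref{main}. Let $K_\infty/K$ be any $\Z_2$-extension, other than the anticyclotomic one if $w(E/K)=-1$. Then $E(K_\infty)$ is finitely generated, and the $2$-primary part of the Tate--Shafarevich group of $E/K_n$ has bounded corank.
\end{cor}

\begin{proof}
The Selmer corank over $K_n$ is bounded, and it is the sum of the rank of $E(K_n)$ and the corank in question. So $E(K_\infty)/E(K_n)$ is a torsion group for some $n$. Since $K_\infty/K$ is abelian and $E$ has no complex multiplication, Serre's open image theorem shows that $E(K_\infty)$ has a finite torsion subgroup, of order $b$ say. For $P\in E(K_\infty)$ and $\sigma\in\Gal(K_\infty/K_n)$, the point $\sigma P-P$ is torsion. Hence $bE(K_\infty)\subset E(K_n)$, and $E(K_\infty)$ is finitely generated.
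\end{proof}

We close with an example. The curve
\[
y^2+xy=x^3+1
\]
has discriminant $-433$ and is ordinary at $2$. Its $2$-division polynomial $4x^3+x^2+4$ is irreducible, so the Standing Hypothesis holds. The curve has rank $2$ over $\Q$. Thus its Selmer corank is at least $2$ over every imaginary quadratic field, and no criterion which requires corank $0$ or $1$ applies to it. Theorem \ref{main} nevertheless gives its growth number in every $\Z_2$-extension of almost every such field.

\end{document}
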